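\documentclass[12pt]{article}
\usepackage{latexsym, amsmath, amsfonts}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newenvironment{proof}{\noindent{\bf Proof:}}{\hfill\rule{2mm}{2mm}\medskip}

\title{Graphical Condensation by Deleting One Vertex}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kuo's condensation theorem is a bilinear relation among the numbers of perfect
matchings of a plane bipartite graph and of its subgraphs obtained by deleting
vertices from one face. We prove it by a short induction, in which the only
fact used about a matching is that each vertex has exactly one partner. No
superimposed matchings, alternating paths, or determinants are needed. The same
induction gives all four of Kuo's relations, with or without edge weights.
\end{abstract}

\section{Introduction}\label{sec:intro}

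A {\it perfect matching\/} of a graph $G$, called simply a {\it matching\/}
below, is a set of edges covering every vertex exactly once. We write $M(G)$
for the number of matchings. If $G$ is the dual graph of a region made of unit
squares, then $M(G)$ counts the domino tilings of that region.

In~\cite{kuo}, Kuo extended a result of Propp~\cite{propp} to a family of
identities of the shape
\[ M(G_1)M(G_2)=M(G_3)M(G_4)+M(G_5)M(G_6), \]
where each $G_i$ comes from one plane bipartite graph by deleting some of four
vertices on a face. These identities are known as {\it graphical
condensation.\/} They follow from two four-term relations that hold in every
plane graph. The relation for an even number of vertices is attributed to
Kenyon in~\cite{yyz}, where it is proved combinatorially, and the relation for
an odd number appears in~\cite{kuo2}.

The usual proofs are of two kinds. One kind converts matching numbers into
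determinants or Pfaffians by Kasteleyn's method, and must keep track of the
signs~\cite{fulmek,cg,speyer}. The other kind superimposes two
matchings~\cite{kuo,kuo2}. The shortest proof we know in the literature is of
the second kind, and exchanges the two matchings along a single
path~\cite[Proposition~2.2]{ciucu}; see also~\cite{alw}. It decomposes their
union into paths and cycles, finds where a chosen path can end, determines
which product counts the exchanged pair, and checks that the exchange is
invertible. There is also an approach through a calculus of
diagrams~\cite{cmpv}.

This article replaces those steps by the recurrence
\begin{equation}\label{eq:expand}
M(G)=\sum_{v\sim a}M(G-\{a,v\}),
\end{equation}
which sorts the matchings of $G$ by the partner $v$ of a vertex $a$. When
(\ref{eq:expand}) is applied at one of the four vertices, the even relation
turns, term for term, into a sum of odd relations for $G-a$, and the odd
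relation into a sum of even ones. So the two relations prove each other by
induction.

The relations themselves are not new, and neither is the device of deleting a
marked vertex and passing the mark to a neighbor. That device is the standard
way to prove the two-vertex Christoffel--Darboux identity of Heilmann and Lieb
for the matching polynomial~\cite{hl,godsil}. Expansion along a row likewise
gives Ohta's proof of the quadratic relations among Pfaffians, reproduced
in~\cite{cg}. We have not found the induction below in earlier work on
condensation.

The whole proof is in Section~\ref{sec:relations}. Section~\ref{sec:aztec}
recalls the best known application, and Section~\ref{sec:weighted} adds
weights.

\section{Relations Among Matchings of Plane Graphs}\label{sec:relations}

We begin with some notation. Graphs are finite and have no loops, and the empty
graph has one matching. A sum over $v\sim a$ has one term for each edge $av$ at
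$a$. If $X$ is a list of vertices of $G$, we put
\[ [X]=\begin{cases}
M(G-X) & \text{if no vertex is repeated in $X$,}\\
0 & \text{otherwise.}
\end{cases} \]
For example, $[\,]=M(G)$, $[ab]=M(G-\{a,b\})$, and $[bbc]=0$.

Call four distinct vertices $a,b,c,d$ {\it crossed\/} if every path from $a$ to
$c$ shares a vertex with every path from $b$ to $d$. Four vertices in cyclic
order on a face of a plane graph are crossed. Indeed, a path from $a$ to $c$
that avoids $b$ and $d$ can be closed up through the face to form a Jordan
curve separating $b$ from $d$. We make no other use of planarity.

\begin{theorem}[Kuo]\label{thm:kuo}
Suppose that $a,b,c,d$ lie in this cyclic order on a face of a plane bipartite
graph $G$ with color classes $V_1$ and $V_2$. If $|V_1|=|V_2|$, $a,c\in V_1$,
and $b,d\in V_2$, then
\begin{multline*}
M(G)\,M(G-\{a,b,c,d\})\\
=M(G-\{a,b\})\,M(G-\{c,d\})+M(G-\{a,d\})\,M(G-\{b,c\}).
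\end{multline*}
\end{theorem}

To prove the theorem we forget the colors. For any four vertices of any graph,
define
\begin{align*}
E(a,b,c,d)&=[\,][abcd]-[ab][cd]+[ac][bd]-[ad][bc],\\
O(a,b,c,d)&=[a][bcd]-[b][acd]+[c][abd]-[d][abc].
\end{align*}

\begin{proposition}\label{prop:main}
If $a,b,c,d$ are crossed in $G$, then $E(a,b,c,d)=O(a,b,c,d)=0$.
\end{proposition}

\begin{proof}
We use induction on the number of vertices. Since $a,b,c,d$ are crossed, $ac$
and $bd$ are not both edges. Rotating the four labels preserves the hypothesis,
fixes $E$, and negates $O$, so we may assume that $ac$ is not an edge.

Let a prime denote a quantity computed in $G-a$. If $a$ is not in the list $X$,
then $[aX]=[X]'$, and $[X]=\sum_{v\sim a}[vX]'$ by~(\ref{eq:expand}). Each
product in $E$ and $O$ has one factor of each sort, so
\begin{align*}
E(a,b,c,d)&=\sum_{v\sim a}
\bigl([v]'[bcd]'-[b]'[vcd]'+[c]'[vbd]'-[d]'[vbc]'\bigr)\\
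&=\sum_{v\sim a}O'(v,b,c,d),\\[1ex]
O(a,b,c,d)&=\sum_{v\sim a}
\bigl([\,]'[vbcd]'-[vb]'[cd]'+[vc]'[bd]'-[vd]'[bc]'\bigr)\\
&=\sum_{v\sim a}E'(v,b,c,d).
\end{align*}
Every summand is zero. If $v$ is $b$ or $d$, then two of its four products have
a factor with a repeated vertex, and the other two cancel. Otherwise $v,b,c,d$
are distinct, and they are crossed in $G-a$, because a path from $v$ to $c$ in
$G-a$ extends by the edge $av$ to a path from $a$ to $c$. The induction
hypothesis then applies. (When $G$ has just four vertices only the first case
occurs, which starts the induction.)
\end{proof}

\noindent{\bf Proof of Theorem~\ref{thm:kuo}:}
The color classes of $G-\{a,c\}$ have different sizes, so $[ac]=0$. The
equation $E(a,b,c,d)=0$ is now the assertion.\hfill\rule{2mm}{2mm}\medskip

The other ways of coloring the four vertices give the three companion relations
of~\cite[Theorems~2.3--2.5]{kuo}.

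\begin{theorem}[Kuo]\label{thm:others}
Suppose that $a,b,c,d$ lie in this cyclic order on a face of a plane bipartite
graph with color classes $V_1$ and $V_2$.
\begin{enumerate}
\item If $|V_1|=|V_2|$, $a,b\in V_1$, and $c,d\in V_2$, then
\[ [ad][bc]=[\,][abcd]+[ac][bd]. \]
\item If $|V_1|=|V_2|+1$, $a,b,c\in V_1$, and $d\in V_2$, then
\[ [b][acd]=[a][bcd]+[c][abd]. \]
\item If $|V_1|=|V_2|+2$ and $a,b,c,d\in V_1$, then
\[ [ac][bd]=[ab][cd]+[ad][bc]. \]
\end{enumerate}
\end{theorem}

\begin{proof}
Comparing the sizes of the color classes gives $[ab]=0$ in the first case,
$[d]=0$ in the second, and $[\,]=0$ in the third. Substitute these into $E=0$,
$O=0$, and $E=0$, respectively.
\end{proof}

\section{The Aztec Diamond Theorem}\label{sec:aztec}

As an illustration we recover the formula of Elkies, Kuperberg, Larsen, and
Propp~\cite{eklp}, by way of the recurrence found in~\cite{kuo}. Nothing in
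this section is new.

Turned through 45 degrees, the {\it Aztec diamond graph\/} $A_n$ has as its
vertices the integer points $(x,y)$ with $|x|,|y|\le n$ and $x+y$ odd. Its
edges join diagonal neighbors, and its vertices are colored by the parity of
$x$. Let $T(n)=M(A_n)$.

\begin{proposition}\label{prop:aztec}
For $n\ge2$ we have $T(n)\,T(n-2)=2\,T(n-1)^2$.
\end{proposition}

\begin{proof}
Let $a=(1-n,n)$, and let $b,c,d$ be its successive images under the quarter
turn $(x,y)\mapsto(-y,x)$. The quarter turn exchanges the color classes, and
the four vertices satisfy the hypotheses of Theorem~\ref{thm:kuo} on the
unbounded face.

Once $a$ is deleted, the vertices $(-n,n-1),(-n,n-3),\dots,(-n,3-n)$ are forced
in turn to match their lower right neighbors. So deleting $a$ amounts to
deleting the strip $x\le 1-n$, $y\ge 2-n$. Deleting $b$, $c$, or $d$ removes a
rotated copy of this strip. The four strips are disjoint and their complement
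is $A_{n-2}$, so $[abcd]=T(n-2)$. If only the strips of $a$ and $b$ are
removed, then the edge from $(n-1,-n)$ to $(n,1-n)$ is also forced, and what
remains is $A_{n-1}$ translated by $(1,1)$. Hence $[ab]=T(n-1)$, and by
rotation $[bc]=[cd]=[ad]=T(n-1)$. Now apply Theorem~\ref{thm:kuo}.
\end{proof}

Since $T(0)=1$ and $T(1)=2$, induction on $n$ yields the formula.

\begin{theorem}[Aztec Diamond Theorem]
The graph $A_n$ has $2^{n(n+1)/2}$ matchings.
\end{theorem}

\section{Weighted Matchings}\label{sec:weighted}

Give each edge $e$ a weight $w(e)$ in a commutative ring. The weight of a
matching is the product of the weights of its edges, and $W(G)$ denotes the
total weight of all matchings of $G$. The next theorem contains the weighted
relations of~\cite[Theorems~5.1--5.4]{kuo}.

\begin{theorem}\label{thm:weighted}
Proposition~\ref{prop:main} and Theorems~\ref{thm:kuo} and~\ref{thm:others}
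remain true when $M$ is replaced by $W$ throughout, including in the definition
of $[X]$.
\end{theorem}

\begin{proof}
The recurrence~(\ref{eq:expand}) becomes
$W(G)=\sum_{v\sim a}w(av)\,W(G-\{a,v\})$. In the proof of
Proposition~\ref{prop:main} we therefore obtain
\begin{align*}
E(a,b,c,d)&=\sum_{v\sim a}w(av)\,O'(v,b,c,d),\\
O(a,b,c,d)&=\sum_{v\sim a}w(av)\,E'(v,b,c,d),
\end{align*}
and each summand vanishes for the same reason as before. A bipartite graph with
color classes of different sizes has $W=0$, so the two theorems follow as they
did in Section~\ref{sec:relations}.
\end{proof}

\end{document}
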